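\documentclass[11pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\DeclareMathOperator{\lca}{lca}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Observation}

\title{Best Match Graphs in Linear Time, With or Without Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The best match graph of a gene tree has an arc from each gene to its closest relatives in every other species. Gei{\ss} et al.\ characterized these vertex-colored digraphs and recognized them in cubic time for a bounded number of colors. We recognize them in deterministic linear time for any number of colors. The algorithm returns the least resolved tree or a certificate that no tree exists. We also show that, apart from the obvious condition on the colors of out-neighbors, the class is described by forbidden configurations with at most five vertices and three colors. Both numbers are best possible. Finally, the coloring need not be given. Deciding whether an uncolored digraph can be colored as a best match graph, a problem suspected to be hard, takes expected linear time. The admissible colorings are exactly the minimum proper colorings, and they all have the same explaining trees.
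\end{abstract}

\section{Introduction}

Many methods for orthology detection begin by estimating, for each gene, its closest relatives in the other species. Gei{\ss} et al.\ \cite{BMG} formalized the ideal outcome of this step. The genes form the leaf set $L$ of a rooted tree $T$, and a surjective coloring $\sigma:L\to S$ records their species. We write $\lca$ for the last common ancestor and $\preceq$ for the ancestor order, in which the root is largest.

\begin{definition}[\cite{BMG}]\label{def:bmg}
A leaf $y$ is a \emph{best match} of a leaf $x$ if $\lca(x,y)\preceq\lca(x,y')$ whenever $\sigma(y')=\sigma(y)$. The tree $T$ \emph{explains} a colored digraph $(G,\sigma)$ with vertex set $L$ if the arcs of $G$ are the pairs $xy$ in which $y\ne x$ is a best match of $x$. If such a tree exists, $(G,\sigma)$ is a \emph{best match graph} (BMG).
\end{definition}

Let $n$, $m$ and $k$ be the numbers of vertices, arcs and colors. The main result of \cite{BMG}, as corrected in \cite{Corr}, characterizes BMGs by means of the supertree of a set of rooted triples and shows that each BMG has a unique least resolved tree. The running times given there are $O(kn^3)$ \cite{BMG} and $O(nm\log^2(nm))$ \cite{Corr}. Schaller, Stadler and Hellmuth \cite{Mod} gave a second characterization, by consistency of required and forbidden triples. A binary explaining tree, if there is one, can be found in $O(n^3\log^2n)$ time \cite{Bin}.

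More is known for two colors. Here BMGs are described by axioms on neighborhoods \cite{BMG,qBMG} and, among sink-free digraphs, by forbidden induced subgraphs \cite{Mod}. They can be recognized in $O(n+m\log^2n)$ time \cite{Two}. Ebert, Stadler and Hellmuth \cite{Net} recently gave a linear-time test for the best match graphs of phylogenetic \emph{networks}. That class is much larger, and the test does not decide whether a tree exists.

In this paper we obtain a local characterization and a linear-time algorithm for any number of colors. Section~\ref{sec:char} gives a formula for the clusters of the least resolved tree (Thm.~\ref{thm:lrt}) and derives three axioms that characterize BMGs (Thm.~\ref{thm:local}). In particular, a colored digraph is a BMG as soon as all its subgraphs induced by at most three color classes are BMGs. Section~\ref{sec:alg} turns the formula into a certifying $O(n+m)$ algorithm (Thm.~\ref{thm:linear}), which improves the known bound even for $k=2$ and extends to binary trees.

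Section~\ref{sec:unc} removes the coloring from the input. The concluding section of \cite{BMG} asks how to decide whether a digraph can be colored as a BMG with a given number of colors, and how to find the least such number. Its authors suspected the decision problem to be difficult. We show that the digraph alone determines the number of colors and the explaining trees (Thm.~\ref{thm:rigid}). Both problems can be solved in expected time $O(n+m)$, or in deterministic time $O((n+m)\log^2n)$ (Thm.~\ref{thm:unc}).

\section{Preliminaries}

\subsection{Notation}

Digraphs have vertex set $L$, with $n\ge2$, and have no loops or parallel arcs. The closed out-neighborhood $N[x]$ consists of $x$ and its out-neighbors. We write $x\to y$ for $y\in N[x]$, so \emph{the relation $\to$ is reflexive}. Distinct vertices are \emph{adjacent} if an arc joins them in at least one direction. Cliques, independent sets and proper colorings refer to adjacency.

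For $A\subseteq L$ let $A[s]$ be the set of vertices of color $s$ in $A$, and put $N_s[x]=N[x]\cap L[s]$. As in \cite{Mod,Bin}, $(G,\sigma)$ is \emph{sf-colored} if $\sigma$ is proper and $N_s[x]\neq\emptyset$ for all $x\in L$ and $s\in S$. Then $N_{\sigma(x)}[x]=\{x\}$ and
\begin{equation}\label{eq:size}
 nk\le n+m .
\end{equation}
Every BMG is sf-colored.

Two sets \emph{overlap} if they intersect and neither contains the other. All trees are rooted, and, unless stated otherwise, every inner vertex has at least two children. We identify a vertex of a tree with its \emph{cluster}, the set of leaves below it. A tree on $L$ is thus a family of pairwise non-overlapping nonempty sets that includes $L$ and the singletons. A \emph{refinement} is obtained by adding clusters. An explaining tree is \emph{least resolved} if it is not a proper refinement of an explaining tree.

Running times refer to a RAM with words of $\Theta(\log n)$ bits. Digraphs are given by adjacency lists, and colors are numbered $1,\dots,k$.

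\subsection{Out-Modules and Closed Sets}

A set $C\subseteq L$ is an \emph{out-module} if all its vertices have the same out-neighbors outside $C$. It is \emph{closed} if $N_s[x]\subseteq C$ for all $x\in C$ and $s\in\sigma(C)$.

\begin{fact}\label{obs:mod}
Let $C$ be an out-module of a properly colored digraph. Then $C$ is closed. If $s\notin\sigma(C)$, then $N_s[x]$ is the same for all $x\in C$.
\end{fact}

The first statement holds because a vertex of $C[s]$ has no out-neighbor of color $s$. The second is immediate.

Given a tree, let $U(x,s)$ be the smallest cluster that contains $x$ and a leaf of color $s$. The following facts are direct consequences of Def.~\ref{def:bmg}.

\begin{fact}\label{obs:tree}
Each of \textup{(a)} and \textup{(b)} is equivalent to $T$ explaining $(G,\sigma)$.
\begin{itemize}
\item[(a)] $N_s[x]=U(x,s)[s]$ for all $x$ and $s$.
\item[(b)] If $W$ is a child of $U$, $x\in W$ and $y\in U\setminus W$, then $x\to y$ if and only if $\sigma(y)\notin\sigma(W)$.
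\end{itemize}
In this case every cluster is an out-module, and moreover:
\begin{itemize}
\item[(c)] If $W$ is a child of $U$, $q\notin W$, and $N[q]$ meets $W[s]$, then $U[s]\subseteq N[q]$.
\end{itemize}
\end{fact}

\section{Characterization of Best Match Graphs}\label{sec:char}

Throughout this section $(G,\sigma)$ is sf-colored.

\subsection{Least Resolved Trees}

For two colors, the least resolved tree is built in \cite{BMG} from ``extended reachable sets''. The following sets take over this role in general.

\begin{definition}
For $a\in L$ and $s\in S$, let $C_s(a)=\{x\in L\mid N_s[x]\subseteq N_s[a]\}$.
\end{definition}

Note that $a\in C_s(a)$ and $C_s(a)[s]=N_s[a]$.

\begin{theorem}\label{thm:lrt}
A tree $T$ explains $(G,\sigma)$ if and only if all its clusters are closed and every set $C_s(a)$ is one of them. Hence the clusters of the unique least resolved tree of a BMG are $L$, the singletons, and the sets $C_s(a)$.
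\end{theorem}
\begin{proof}
Let $T$ explain $(G,\sigma)$. Its clusters are out-modules and hence closed. Let $W$ be the largest cluster containing $U(a,s)$ with $W[s]=N_s[a]$. Since $W$ is closed, $W\subseteq C_s(a)$. Suppose $x\in C_s(a)\setminus W$. Then $U(x,s)[s]\subseteq N_s[a]$, so $U(x,s)$ meets $W$. As it contains $x$, it contains $W$ properly. This contradicts the maximality of $W$. Thus $C_s(a)=W$.

Conversely, suppose both conditions hold. Since $U(x,s)$ is closed, $N_s[x]\subseteq U(x,s)[s]$. The cluster $C_s(x)$ contains $x$ and a leaf of color $s$, so $U(x,s)[s]\subseteq C_s(x)[s]=N_s[x]$. Obs.~\ref{obs:tree}(a) now applies.

The sets listed in the last statement are clusters of every explaining tree. They therefore form a tree with closed clusters, which explains $(G,\sigma)$.
\end{proof}

Uniqueness of the least resolved tree was proved in \cite{BMG}. What we need below is the formula for its clusters.

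\subsection{Necessary Conditions}

Consider the following axioms, in which the named vertices need not be distinct.
\begin{itemize}
\item[(B1)] No two sets $N_s[x]$ and $N_s[x']$ overlap.
\item[(B2)] If $b\in N_s[a]$ and $N_s[y]\not\subseteq N_s[a]$, then $a\to y$ if and only if $b\to y$.
\item[(B3)] Let $x$ and $y$ be non-adjacent vertices of different colors. If $N[a]$ meets both $N_{\sigma(y)}[x]$ and $N_{\sigma(x)}[y]$, then $a\to x$ and $a\to y$.
\end{itemize}
They extend the exclusion of the two-colored F3-, F2- and F1-graphs of \cite{Mod}, in this order.

\begin{lemma}\label{lem:nec}
Every BMG satisfies \textup{(B1)}, \textup{(B2)} and \textup{(B3)}.
\end{lemma}
\begin{proof}
Fix an explaining tree. By Thm.~\ref{thm:lrt}, $C_s(x)$ and $C_s(x')$ do not overlap, which gives (B1). In (B2), the out-module $C_s(a)$ contains $a$ and $b$ but not $y$.

For (B3), let $W_x$ and $W_y$ be the children of $\lca(x,y)$ containing $x$ and $y$. By Obs.~\ref{obs:tree}(b), each contains both colors $\sigma(x)$ and $\sigma(y)$. Since they are closed, $N[a]$ meets $W_x[\sigma(y)]$ and $W_y[\sigma(x)]$. Closedness then gives $a\notin W_y$ and $a\notin W_x$. The conclusion follows from Obs.~\ref{obs:tree}(c).
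\end{proof}

\subsection{Sufficient Conditions}

We now derive the two requirements of Thm.~\ref{thm:lrt} from the axioms.

\begin{lemma}\label{lem:mod}
If \textup{(B2)} holds, then every $C_s(a)$ is an out-module.
\end{lemma}
\begin{proof}
Let $x\in C_s(a)$ and $y\notin C_s(a)$, and choose $b\in N_s[x]\subseteq N_s[a]$. The set $N_s[y]$ is contained in neither $N_s[a]$ nor $N_s[x]$. Two applications of (B2) give $x\to y\iff b\to y\iff a\to y$.
\end{proof}

\begin{lemma}\label{lem:lam}
If \textup{(B1)}, \textup{(B2)} and \textup{(B3)} hold, then no two sets $C_s(a)$ and $C_t(c)$ overlap.
\end{lemma}
\begin{proof}
Suppose $C=C_s(a)$ and $D=C_t(c)$ overlap, and let $w\in C\cap D$. We use Lemma~\ref{lem:mod} and Obs.~\ref{obs:mod} freely.

If $s=t$, then $N_s[a]$ and $N_s[c]$ both contain $N_s[w]$. They are nested by (B1), and so are $C$ and $D$. Hence $s\ne t$. If $t\notin\sigma(C)$, then $N_t[x]=N_t[w]$ for all $x\in C$, so $C\subseteq D$. By this and the symmetric argument, $C$ and $D$ each contain both colors $s$ and $t$.

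Take $x\in C\setminus D$ and $y\in N_t[x]\setminus N_t[c]$. Then $y$ is a vertex of color $t$ in $C\setminus D$. Likewise there is a vertex $b$ of color $s$ in $D\setminus C$. Since $C$ and $D$ are closed, $y$ and $b$ are non-adjacent. The set $N[a]$ contains $N_s[y]$ but not $b$, so (B3) gives
\begin{equation}\label{eq:disj}
 N_t[a]\cap N_t[b]=\emptyset .
\end{equation}
This holds for every choice of $a$ with $C=C_s(a)$.

\emph{Claim: $a$ can be chosen with color $t$.}
We have $N_t[a]\subseteq C[t]$. Suppose equality holds. Then $N_t[a]$ shares the vertices of $N_t[w]$ with $N_t[c]$ and contains $y\notin N_t[c]$. By (B1), $N_t[a]\supseteq N_t[c]\supseteq N_t[b]$, contrary to \eqref{eq:disj}. So there is a vertex $q\in C[t]\setminus N_t[a]$.

Now consider the out-module $C_t(a)$. If it has no vertex of color $s$, then any $a'\in N_t[a]$ satisfies $N_s[a']=N_s[a]$ and can replace $a$. Otherwise $N_s[a]\subseteq C_t(a)$. Every $p\in N_s[a]$ then satisfies $N_t[p]\subseteq N_t[a]$, so $p\not\to q$. The set $N[a]$ contains $N_t[p]$ and $N_s[q]$ but not $q$. By (B3), $p$ and $q$ are adjacent, so $q\to p$. Thus $N_s[q]=N_s[a]$, and $q$ can replace $a$. This proves the claim.

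By symmetry we may assume both $\sigma(a)=t$ and $\sigma(c)=s$. The set $N[w]$ meets $N_s[a]$ and $N_t[c]$. If $a$ and $c$ were non-adjacent, (B3) would give $c\in N_s[w]\subseteq N_s[a]$, which is absurd. Hence, again by symmetry, we may assume $a\to c$. Then $c\in C$, and therefore $N_t[b]\subseteq N_t[c]\subseteq C$.

We have $a\not\to b$, and $b\not\to a$ by \eqref{eq:disj}. Take $z\in N_t[b]$. The set $N[z]$ meets $N_t[b]$ in $z$, and it meets $N_s[a]$ because $z\in C$. By (B3), $z\to b$. This is impossible, since $z\in C$ and $b\notin N_s[a]$.
\end{proof}

We arrive at the main result of this section.

\begin{theorem}\label{thm:local}
For an sf-colored digraph $(G,\sigma)$ the following are equivalent.
\begin{itemize}
\item[(i)] $(G,\sigma)$ is a BMG.
\item[(ii)] $(G,\sigma)$ satisfies \textup{(B1)}, \textup{(B2)} and \textup{(B3)}.
\item[(iii)] Every subgraph induced by at most three color classes is a BMG.
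\item[(iv)] Every induced colored subgraph on at most five vertices is an induced subgraph of some BMG.
\end{itemize}
Neither ``three'' nor ``five'' can be lowered.
\end{theorem}
\begin{proof}
Statement (i) implies (ii) by Lemma~\ref{lem:nec}. It implies (iii) by restricting the tree to the chosen colors, and it implies (iv) trivially. If (ii) holds, then by Lemmas~\ref{lem:mod} and~\ref{lem:lam} the sets $C_s(a)$, the singletons and $L$ form a tree with closed clusters. Thm.~\ref{thm:lrt} gives (i).

A violation of an axiom is determined by the colors, arcs and non-arcs on a small \emph{witness set}. For (B1) it consists of $x$, $x'$ and three vertices of color $s$. For (B2) it consists of $a$, $b$, $y$ and a vertex of $N_s[y]\setminus N_s[a]$. For (B3) it consists of $a$, $x$, $y$ and one vertex from each of the two intersections. A witness set has at most five vertices and three colors, and by Lemma~\ref{lem:nec} the subgraph it induces occurs in no BMG. Hence each of (iii) and (iv) implies (ii).

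For sharpness, take the color classes $\{a\}$, $\{c\}$ and $\{b_1,b_2,b_3\}$, with all arcs between different classes except $ab_3$ and $cb_1$. This digraph is sf-colored and violates (B1). Deleting $a$, $b_1$ or $b_2$ leaves the BMG of the tree
\[
 ((c,b_2,b_3),b_1),\qquad ((a,b_2),c,b_3),\qquad ((a,b_1),(c,b_3)),
\]
respectively. Deleting $c$ or $b_3$ is symmetric, and $\{a,c\}$ also induces a BMG.
\end{proof}

Condition (iii) already forces an sf-coloring, so (i) and (iii) are equivalent for all colored digraphs.

\section{Algorithmic Considerations}\label{sec:alg}

For a fixed color $s$, the sets $C_s(a)$ of a BMG form a tree on the \emph{whole} leaf set $L$. By Thm.~\ref{thm:lrt}, the least resolved tree is the common refinement of these $k$ trees, whose total size is linear by \eqref{eq:size}. This replaces the supertree computation of \cite{BMG,Corr} and leads to Algorithm~\ref{alg:col}.

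\begin{algorithm}[h]
\caption{Least resolved tree of a colored digraph}\label{alg:col}
\begin{algorithmic}[1]
\STATE Reject unless $(G,\sigma)$ is sf-colored.
\STATE For each color $s$, build the inclusion tree of $L[s]$ and the distinct sets $N_s[x]$; reject if two of them overlap. Attach every $x\in L$ as a leaf to the node $N_s[x]$, and call the result $T_s$.
\STATE Build the tree $T$ whose clusters are those of all the $T_s$; reject if two of them overlap.
\STATE Reject unless $|U(x,s)[s]|=|N_s[x]|$ holds in $T$ for all $x$ and $s$. Return $T$.
\end{algorithmic}
\end{algorithm}

The leaf set below the node $N_s[a]$ of $T_s$ is $C_s(a)$. Distinct inner nodes have distinct leaf sets. An inner node may have a leaf as its only child, which causes no difficulty.

\paragraph{Inclusion trees.}
Step 2 uses the method of Gusfield \cite{Gus}.

\begin{lemma}\label{lem:incl}
Given nonempty subsets of a set $Z$ with total size $M$, one can find two that overlap, or else their inclusion tree with root $Z$, in $O(|Z|+M)$ time.
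\end{lemma}
\begin{proof}
Bucket sort the sets by non-increasing size. Start with the node $Z$, and store for each element the latest node containing it. Let $A$ be the next set. If two elements of $A$ store different nodes, then the later node contains only one of the two elements and has size at least $|A|$. It therefore overlaps $A$. Otherwise all elements of $A$ store the same node $P$. Then $A=P$ if the sizes agree, and $A$ becomes a new child of $P$ if they do not.
\end{proof}

\paragraph{Common refinement.}
Schaller, Hellmuth and Stadler \cite{Ref} compute the common refinement of $k$ trees on one leaf set in $O(nk)$ time. We give a bottom-up procedure in the same spirit, because we also need an overlapping pair when it fails.

\begin{lemma}\label{lem:ref}
In $O(nk)$ time, Step 3 finds either $T$ or two overlapping sets $C_s(a)$ and $C_t(c)$.
\end{lemma}
\begin{proof}
Process the non-root inner nodes of all $T_s$ by non-decreasing size of their leaf sets. The maximal sets among the singletons and the processed leaf sets will partition $L$; call them \emph{parts}. We maintain that, for every part $D$ and color $s$, all elements of $D$ have the same lowest unprocessed inner ancestor $p_s(D)$ in $T_s$. Each node keeps a doubly linked list of the parts pointing to it.

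Let $v$ be the next node, say in $T_s$, and let $C$ be its leaf set. All inner nodes below $v$ have been processed, so the parts in its list partition $C$. If there is only one part, move its pointer $p_s$ to the parent of $v$.

Otherwise compare the pointers of these parts. Suppose $p_t(D)\ne p_t(D')$, where we may assume that $p_t(D)$ is not an ancestor of $p_t(D')$. Then $p_t(D)$ is an unprocessed non-root node. Its leaf set contains $D$, misses $D'$ and has size at least $|C|$, so it overlaps $C$. If instead all pointers agree, make the parts the children of a new cluster $C$. The new part $C$ inherits their pointers, with $p_s$ moved to the parent of $v$.

At the end, attach the remaining parts to the root $L$. Each of the $O(nk)$ nodes costs constant time, and each of the at most $2n$ parts costs $O(k)$ time when it is merged.
\end{proof}

\begin{theorem}\label{thm:linear}
For any number of colors, it can be decided in deterministic $O(n+m)$ time and space whether $(G,\sigma)$ is a BMG. If it is, the least resolved tree is obtained within these bounds. If it is not, one obtains a monochromatic arc, an empty set $N_s[x]$, or at most five vertices that witness a violation of \textup{(B1)}, \textup{(B2)} or \textup{(B3)}.
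\end{theorem}
\begin{proof}
Step 1 counts the distinct colors in each adjacency list. If it succeeds, \eqref{eq:size} holds. The sets $N_s[x]$ have total size $n+m$, so Steps 2 and 3 take linear time by Lemmas~\ref{lem:incl} and~\ref{lem:ref}. For each color $s$, one bottom-up pass computes $|U[s]|$ for all clusters $U$, and one top-down pass finds all $U(x,s)$. Thus Step 4 takes $O(nk)$ time.

By Lemma~\ref{lem:nec} and Thm.~\ref{thm:lrt}, a BMG passes all tests and $T$ is its least resolved tree. For any input that reaches Step 4, $C_s(x)$ is a cluster of $T$, so $U(x,s)[s]\subseteq N_s[x]$. Equality of the sizes therefore shows that $T$ explains $(G,\sigma)$.

It remains to find the certificates. Steps 1 and 2 supply them directly. For later use, note that a single set $C_s(a)$ can be computed in linear time. It can be tested for being an out-module by counting, for each outside vertex, its in-neighbors in the set. If this test fails, the proof of Lemma~\ref{lem:mod} exhibits a violation of (B2).

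If Step 4 fails, then some $U(x,s)$ is not closed. It is neither $L$ nor a singleton, so it is one of the sets $C_t(a)$, and the test just described gives a witness.

If Step 3 fails, we have an overlapping pair $C_s(a)$, $C_t(c)$, and (B1) is known to hold. The proof of Lemma~\ref{lem:lam} uses (B2) only to know that the four sets $C_s(a)$, $C_t(c)$, $C_t(a)$ and $C_s(c)$ are out-modules. Test these. If all pass, follow that proof. It makes a bounded number of choices and comparisons, each possible in linear time. Since it ends in a contradiction, one of its applications of (B3) fails and gives a witness.
\end{proof}

\paragraph{Binary trees.}
For an inner vertex $U$ of the least resolved tree and $s\in\sigma(U)$, let $\mathcal K_s(U)$ be the set of children of $U$ that contain color $s$. That binary explainability is governed by overlaps among these sets was shown in \cite{Orth}. Thm.~\ref{thm:lrt} gives a short constructive proof.

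\begin{corollary}
In $O(n+m)$ time one can decide whether a binary tree explains $(G,\sigma)$ and, if so, construct a tree whose binary refinements are exactly the binary explaining trees.
\end{corollary}
\begin{proof}
Run Algorithm~\ref{alg:col}. By Thm.~\ref{thm:lrt}, the explaining trees are the refinements of $T$ whose clusters are closed. Each added cluster is the union of a set $\mathcal K$ of children of some $U$. By Obs.~\ref{obs:tree}(b), it is closed exactly if $\mathcal K$ overlaps no $\mathcal K_s(U)$. A binary tree contains every nonempty set of leaves that overlaps none of its clusters. Hence a binary refinement of $T$ explains $(G,\sigma)$ exactly if it contains all unions $\bigcup\mathcal K_s(U)$. The sets $\mathcal K_s(U)$ have total size at most $2nk$. Applied at each $U$, Lemma~\ref{lem:incl} either finds an overlap or inserts them into $T$.
\end{proof}

The tree so obtained is the binary-refinable tree of \cite{Bin}.

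\section{Uncolored Best Match Graphs}\label{sec:unc}

Now only the digraph $G$ is given. Call a coloring $\sigma$ \emph{admissible} if $(G,\sigma)$ is a BMG.

\subsection{Admissible Colorings}

\begin{lemma}\label{lem:clique}
Let $T$ explain $(G,\sigma)$. Every vertex $x$ of a cluster $U$ lies in a clique $K\subseteq U$ with $\sigma(K)=\sigma(U)$.
\end{lemma}
\begin{proof}
This is clear for singletons. Otherwise let $W_1,\dots,W_d$ be the children of $U$, with $x\in W_1$. By induction choose such a clique $K_i$ in each $W_i$, with $x\in K_1$. Keep the vertices of $K_j$ whose color occurs in no $W_i$ with $i<j$. By Obs.~\ref{obs:tree}(b), the vertices kept form the required clique.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $T$ explain $(G,\sigma)$, where $\sigma$ uses $k$ colors. Then $k$ is both the clique number and the chromatic number of $G$. A coloring $\tau$ is admissible if and only if it is proper and uses $k$ colors, and in this case $T$ also explains $(G,\tau)$.
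\end{theorem}
\begin{proof}
The first statement follows from Lemma~\ref{lem:clique} with $U=L$. It shows that every admissible coloring uses $k$ colors.

Let $\tau$ be a proper coloring with $k$ colors. We prove $|\tau(U)|=|\sigma(U)|$ for all clusters, from the root down. Suppose it holds for $U$. Let $W$ be a child of $U$ and put $Y=\{y\in U\mid\sigma(y)\notin\sigma(W)\}$. All arcs from $W$ to $Y$ are present, so $\tau(W)\cap\tau(Y)=\emptyset$. Lemma~\ref{lem:clique}, applied to $W$ and to $U$, gives
\[
 |\tau(W)|\ge|\sigma(W)|,\qquad |\tau(Y)|\ge|\sigma(U)|-|\sigma(W)| .
\]
Both must be equalities, which completes the induction. Also $\tau(U)=\tau(W)\cup\tau(Y)$.

Now let $y\in U\setminus Y$, and take a clique $K\subseteq U$ through $y$ as in Lemma~\ref{lem:clique}. Then $|K\cap Y|=|\tau(Y)|$, so $K\cap Y$ uses every color of $\tau(Y)$. Hence $\tau(y)\in\tau(W)$. We have shown that, for all $y\in U$, $\sigma(y)\in\sigma(W)$ if and only if $\tau(y)\in\tau(W)$. By Obs.~\ref{obs:tree}(b), $T$ explains $(G,\tau)$.
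\end{proof}

\subsection{Recovering the Color Classes}

We find a coloring by a process that resembles the elimination of twins in a cograph. It maintains two partitions of $L$, one into \emph{rows} and one into \emph{blocks}. The blocks will grow into color classes. Each block is marked \emph{fresh} or \emph{settled}. The \emph{support} $\supp(x)$ is the set of blocks that meet $N[x]$. For a block $B$, let $I(B)$ be the union of the rows that meet $B$, and let
\[
 O(B)=\{z\in L\setminus I(B)\mid B\in\supp(z)\}.
\]
Initially all rows and blocks are singletons, and all blocks are fresh. The following steps are applied in any order until neither is possible.
\begin{itemize}
\item[(R)] Merge two rows whose vertices all have the same support. Mark as fresh every block $B$ for which $I(B)$ changes.
\item[(S)] Take a fresh block $B$ such that $I(B)$ is a single row. Consider the settled blocks $B'$ with $O(B')=O(B)$ and $I(B')\cap I(B)=\emptyset$. If there is none, mark $B$ as settled. Otherwise choose one with $I(B')$ inclusion-maximal, and replace $B$ and $B'$ by the settled block $B\cup B'$.
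\end{itemize}
The process terminates, because each step either performs a merge or reduces the number of fresh blocks.

\begin{lemma}\label{lem:inv}
For every digraph, the following hold throughout.
\begin{itemize}
\item[(I1)] Blocks are independent sets, and vertices in the same row have the same support.
\item[(I2)] $B\subseteq N[z]$ for every $z\in O(B)$. If $B$ is fresh, this also holds for some $z\in I(B)$.
\item[(I3)] If $B$ and $B'$ are settled and $O(B)=O(B')$, then $I(B)$ and $I(B')$ are nested.
\end{itemize}
\end{lemma}
\begin{proof}
All three hold initially. Step (R) does not change supports. Its only effect on $I(B)$ and $O(B)$ is that a row may move from $O(B)$ to $I(B)$. In that case $B$ becomes fresh, and any vertex $z$ of the moved row serves in (I2). Blocks that remain settled keep both sets. So (R) preserves the invariants.

Suppose (S) merges $B$ and $B'$. The sets $I(B)$, $I(B')$ and $O(B)=O(B')$ are pairwise disjoint. Hence no vertex of $B$ has $B'$ in its support, and vice versa, so $B\cup B'$ is independent. Equal supports remain equal. Moreover $I(B\cup B')=I(B)\cup I(B')$ and $O(B\cup B')=O(B)$, which gives (I2). For (I3), the row $I(B)$ is added to a largest member of a chain among those that do not contain it, and the result is again a chain. If (S) performs no merge, then $I(B)$ is contained in every member of the chain.
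\end{proof}

Call a coloring \emph{compatible} with the current state if it is admissible and constant on each block.

\begin{lemma}\label{lem:block}
Let $\sigma$ be compatible, let $T$ explain $(G,\sigma)$, and let $B$ be a block of color $s$.
\begin{itemize}
\item[(a)] $N_s[z]\subseteq B$ for every $z\in I(B)$.
\item[(b)] If $B$ is fresh, then $B=N_s[z]$ for some $z$. The cluster $C=C_s(z)$ satisfies $C[s]=B$ and $I(B)\subseteq C$.
\end{itemize}
\end{lemma}
\begin{proof}
A vertex $z\in I(B)$ has the same support as some $y\in B$. Since $N_s[y]=\{y\}$, the only block of color $s$ in this support is $B$. This proves (a). Statement (b) follows from (a), (I2) and Thm.~\ref{thm:lrt}.
\end{proof}

The next lemma is the place where the maximal choice in (S) is needed.

\begin{lemma}\label{lem:safe}
If $G$ has an admissible coloring, then every state has a compatible coloring.
\end{lemma}
\begin{proof}
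Initially every admissible coloring is compatible. It suffices to consider a step (S) that merges $B$ and $B'$. Let $\sigma$ be compatible before the step, and let $T$ explain $(G,\sigma)$. We may assume that the colors $s$ of $B$ and $t$ of $B'$ differ. Write $O=O(B)=O(B')$. We will exchange $s$ and $t$ on a suitable cluster.

Take the cluster $C$ of Lemma~\ref{lem:block}(b). Every vertex of $C$ has $B$ in its support and no vertex of $B'$ does, so $C\cap B'=\emptyset$. Let $W$ be the largest cluster that contains $C$ and misses $B'$, and let $U$ be its parent. Choose $y_s\in B$ and $y_t\in B'\cap U$, and let $W'$ be the child of $U$ containing $y_t$. Since $y_s$ and $y_t$ are non-adjacent, $W$ and $W'$ each contain both colors $s$ and $t$. Thus no arc leads from either of these clusters to a vertex of color $s$ or $t$ outside it. By (I2), every vertex of $O$ has arcs to both $y_s$ and $y_t$. Hence $O$ misses $W\cup W'$ and has no vertex of color $s$ or $t$. We claim that
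\begin{equation}\label{eq:swap}
 q\to p\iff q\in O\qquad\text{for all } q\notin W \text{ and } p\in W[s]\cup W[t].
\end{equation}
If $q\in O$, then Obs.~\ref{obs:tree}(c), applied to $W$ and $W'$, gives $U[s]\cup U[t]\subseteq N[q]$. Conversely, let $q\to p$. Then $q\to y_{\sigma(p)}$ by Obs.~\ref{obs:tree}(c). If $\sigma(p)=s$, then $q\in O(B)$ because $I(B)\subseteq W$. If $\sigma(p)=t$, then $p\notin B'$ and Lemma~\ref{lem:block}(a) give $q\notin I(B')$, so $q\in O(B')$. This proves \eqref{eq:swap}.

Let $\tau$ arise from $\sigma$ by exchanging $s$ and $t$ on $W$. We have seen that no vertex of $W[s]\cup W[t]$ is adjacent to a vertex of color $s$ or $t$ outside $W$. So $\tau$ is proper, and it is admissible by Thm.~\ref{thm:rigid}. It is constant on $B\cup B'$. It is also constant on every other block, unless some block $B''$ of color $r\in\{s,t\}$ meets both $W$ and its complement. Suppose there is such a block. It differs from $B$ and $B'$, so $y_r\notin B''$.

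Every cluster containing $B''$ contains $U$ and hence $y_r$. By Lemma~\ref{lem:block}(b), $B''$ is settled. Next we show $O(B'')=O$. A vertex of $O(B'')$ has arcs to all of $B''$, so it lies outside $W$, and it lies in $O$ by \eqref{eq:swap}. A vertex of $O$ has arcs to $B''\cap W$ and to $y_r$, so it lies in $O(B'')$ by Lemma~\ref{lem:block}(a).

By (I3), $I(B')$ and $I(B'')$ are nested. A vertex $p\in B''\cap W$ satisfies $N_t[p]\subseteq W$, so $p\notin I(B')$ by Lemma~\ref{lem:block}(a). Hence $I(B')\subsetneq I(B'')$. By the maximal choice of $B'$, the set $I(B'')$ also contains the row $I(B)$. Thus $y_s,y_t\in I(B'')$. Lemma~\ref{lem:block}(a) now gives $y_r\in N_r[y_r]\subseteq B''$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:end}
If no step is possible and $\sigma$ is compatible, then the blocks are the color classes of $\sigma$.
\end{lemma}
\begin{proof}
Suppose not. In an explaining tree, choose a minimal cluster $U$ such that some $U[s]$ meets two distinct blocks $B$ and $B'$. For a child $W$ of $U$, each nonempty set $W[t]$ lies in one block. By Obs.~\ref{obs:mod}, all vertices of $W$ have the same support. Since (R) is not possible, $W$ lies in one row.

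We claim that $B$ is settled and that $N_s[z]\supsetneq B$ for every $z\in O(B)$. If no vertex $z$ has $N_s[z]=B$, this follows from Lemma~\ref{lem:block}(b) and (I2). Otherwise let $z$ be any such vertex. The cluster $C_s(z)$ meets $U$ and misses $B'$, so it lies in a child of $U$ and hence in one row. It contains $B$ and $z$. Therefore $I(B)$ is a single row and $z\notin O(B)$. Since (S) is not possible, $B$ is settled. This proves the claim, which holds equally for $B'$.

Let $z\in O(B)$. By the claim, the cluster $C_s(z)$ meets $U$ and meets two blocks of color $s$. It cannot lie in a child of $U$, so it contains $U$. Hence $N_s[z]$ meets $B'$ without being contained in it, and $z\in O(B')$. By symmetry, $O(B)=O(B')$. But $I(B)$ and $I(B')$ are nonempty, and they are disjoint by Lemma~\ref{lem:block}(a). This contradicts (I3).
\end{proof}

\subsection{Recognition}

\begin{lemma}\label{lem:time}
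On any digraph, the process can be run to completion in deterministic time $O((n+m)\log^2n)$, or by an error-free randomized algorithm in expected time $O(n+m)$.
\end{lemma}
\begin{proof}
Name each row and each block by one of its vertices. Store an \emph{entry} $(X,B)$ whenever the block $B$ belongs to the support of the row $X$. Label it \emph{inner} if $X\subseteq I(B)$ and \emph{outer} otherwise. Entries are accessible from their row, from their block, and through a dictionary. Initially there are $n+m$ entries, and none is ever added. Counting the inner entries of each block lets us keep a queue of the blocks eligible for (S). Settled blocks with a common set $O(\cdot)$ are kept in a doubly linked \emph{list}, ordered by decreasing $I(\cdot)$, as (I3) permits.

\emph{Cost of the steps.} Step (R) deletes the entries of one of the two rows. Each deletion causes a constant number of updates for the block concerned, possibly making it fresh and removing it from its list. Since blocks become fresh only in this way, there are $O(n+m)$ steps (S).

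In step (S), let $X=I(B)$ and consider the list for $O(B)$. If it is empty, or if its last block has an inner entry with $X$, append $B$. Otherwise let $B'$ be its first block without such an entry. At most $|N[y]|$ blocks are skipped, where $y\in X$ is the name of $B$. The merged block keeps the name and list position of $B'$, so each vertex $y$ is charged at most once. The merge deletes the outer entries of $B$ and moves its single inner entry to $B'$. In total, the steps need $O(n+m)$ elementary and dictionary operations.

\emph{Finding equal sets.} It remains to find rows with equal supports and the list for a given $O(B)$. Represent supports as sets of block names, and the sets $O(B)$ as sets of row names. Including their construction, these sets undergo $O(n+m)$ insertions and deletions. We maintain a key for each set, such that equal keys mean equal sets, and we file rows and lists in dictionaries by their keys. A row is filed again when its key changes. If (R) changes the key of a block that stays settled, it changes the keys of all blocks in that list in the same way, and the list is filed again.

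For deterministic keys, write the characteristic vector of a set on the leaves of a complete binary tree. Give each subtree a canonical number by looking up the pair of numbers of its children in a balanced search tree, and share equal subtrees. The key is the number of the root. An update takes $O(\log^2n)$ time, which gives the first bound.

For the second bound we use hash tables and random set fingerprints, as in \cite{WC}. Give each vertex an independent random string of $\ell$ bits, and let the key of a set be the exclusive-or of the strings of its elements. Updates take constant time. Fix the order of the steps independently of these strings. The run with exact keys produces $O(n^2)$ sets, and two distinct sets receive equal random keys with probability $2^{-\ell}$. For $\ell=4\log_2n+O(1)$, the randomized run therefore agrees with the exact run with probability at least $1/2$.

To exclude errors, compare the two sets explicitly before every merge. A successful comparison is paid for by the entries then deleted. Restart if a comparison fails, if two members of a list receive different keys, or if two lists receive the same key. The last two checks are paid for by the key changes. Equal sets always have equal keys, so an undetected collision can only place blocks with different sets $O(\cdot)$ in one list. That list is still ordered by decreasing $I(\cdot)$. Hence every step performed is legitimate, and no possible step is missed. Each attempt takes expected time $O(n+m)$, and the expected number of attempts is at most two.
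\end{proof}

\begin{theorem}\label{thm:unc}
Given an uncolored digraph $G$, one can decide whether it has an admissible coloring and, if so, construct one together with the least resolved tree. This takes deterministic time $O((n+m)\log^2n)$, or expected time $O(n+m)$ with an error-free randomized algorithm. The number of colors and the tree are the same for all admissible colorings.
\end{theorem}
\begin{proof}
Run the process, use the final blocks as color classes, and apply Algorithm~\ref{alg:col}. If $G$ has an admissible coloring, then the coloring found is admissible by Lemmas~\ref{lem:safe} and~\ref{lem:end}. Otherwise Algorithm~\ref{alg:col} rejects. The time bounds follow from Lemma~\ref{lem:time} and Thm.~\ref{thm:linear}, and the last statement from Thm.~\ref{thm:rigid}.
\end{proof}

\section{Concluding Remarks}

BMGs do not form a hereditary class, and for this reason a description by forbidden induced subgraphs was considered unlikely in \cite{BMG}. Thm.~\ref{thm:local} shows that the requirement of an sf-coloring is the only obstacle, as was known for two colors \cite{Mod}. The remaining obstructions form one finite list that serves for every number of colors. By Thm.~\ref{thm:rigid}, the species labels add no information about the gene tree once the exact best matches are known.

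For colored input, our running time is deterministic and linear in the size of the input. For uncolored input, the linear bound uses randomization, though only for dictionaries and for detecting equal sets. Whether the factor $\log^2n$ can be removed from the deterministic bound of Thm.~\ref{thm:unc} remains open.

\begin{thebibliography}{99}

\bibitem{Net} P.\,A. Ebert, P.\,F. Stadler, M. Hellmuth. Best matches in phylogenetic networks. arXiv:2609.21700, 2026.

\bibitem{BMG} M. Gei{\ss}, E. Ch\'avez, M. Gonz\'alez Laffitte, et al. Best match graphs. \emph{J. Math. Biol.} 78 (2019), 2015--2057. arXiv:1803.10989.

\bibitem{Gus} D. Gusfield. Efficient algorithms for inferring evolutionary trees. \emph{Networks} 21 (1991), 19--28.

\bibitem{qBMG} A. Korchmaros, D. Schaller, M. Hellmuth, P.\,F. Stadler. Quasi-best match graphs. arXiv:2109.10235, 2021.

\bibitem{Corr} D. Schaller, M. Gei{\ss}, E. Ch\'avez, et al. Corrigendum to ``Best match graphs''. \emph{J. Math. Biol.} 82 (2021).

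\bibitem{Bin} D. Schaller, M. Gei{\ss}, M. Hellmuth, P.\,F. Stadler. Best match graphs with binary trees. arXiv:2011.00511, 2020.

\bibitem{Two} D. Schaller, M. Gei{\ss}, M. Hellmuth, P.\,F. Stadler. Least resolved trees for two-colored best match graphs. \emph{J. Graph Algorithms Appl.} 25 (2021), 397--416.

\bibitem{Orth} D. Schaller, M. Gei{\ss}, P.\,F. Stadler, M. Hellmuth. Complete characterization of incorrect orthology assignments in best match graphs. \emph{J. Math. Biol.} 82 (2021).

\bibitem{Ref} D. Schaller, M. Hellmuth, P.\,F. Stadler. A simple linear-time algorithm for the common refinement of rooted phylogenetic trees on a common leaf set. arXiv:2107.00072, 2021.

\bibitem{Mod} D. Schaller, P.\,F. Stadler, M. Hellmuth. Complexity of modification problems for best match graphs. \emph{Theoret. Comput. Sci.} 865 (2021), 63--84. arXiv:2006.16909.

\bibitem{WC} M.\,N. Wegman, J.\,L. Carter. New hash functions and their use in authentication and set equality. \emph{J. Comput. System Sci.} 22 (1981), 265--279.

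\end{thebibliography}
\end{document}
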